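\documentclass[reqno]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\balph}{{\bm{\alpha}}}
\newcommand{\bn}{{\bm{n}}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short construction of non-rectifiable cut-and-project sets]{A short construction of cut-and-project sets which are not bi-Lipschitz equivalent to a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes recently found a totally irrational plane in $\R^3$, and a compact window equal to the closure of its interior and with countable boundary, whose cut-and-project set is not bi-Lipschitz equivalent to a lattice. We give a short elementary proof of this theorem, which applies to every totally irrational plane. The obstruction is an explicit finite pattern of point counts, defined by digits, and the only result we quote is the equidistribution of irrational rotations.
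\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

Two subsets of Euclidean spaces are \textit{bi-Lipschitz (BL) equivalent} if some bijection between them changes distances by at most a bounded factor, and a planar Delone set which is BL equivalent to $\Z^2$ is called \textit{rectifiable}. The first non-rectifiable Delone sets are due to Burago and Kleiner \cite{BuraKlei1998} and to McMullen \cite{McMu1998}. Cortez and Navas \cite{CortNava2016} later gave examples which are repetitive and have uniform patch frequencies. The survey \cite{SmilSolo2026} describes these and related results.

In \cite{BuraKlei2002} Burago and Kleiner raised the question of rectifiability for cut-and-project sets, and versions of it are listed as \cite[Problem 2.8.2]{AdicEtal2016} and \cite[Open Problem 7.2]{SmilSolo2026}. There are several positive results. Haynes, Kelly, and Weiss \cite{HaynKellWeis2014} proved rectifiability for almost every subspace, under a condition on the Minkowski dimension of the boundary of the window. Haynes \cite{Hayn2026b} proved it for all irrational planes in $\R^3$ when the window is a finite union of intervals, and Coronel \cite{Coro2026} proved it for interval windows in codimension one, in every dimension. For general windows with boundary of measure zero, however, Haynes \cite{Hayn2026a} showed that the answer is negative. Our purpose is to give a simpler proof of this last result.

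We keep the notation of \cite{Hayn2026a}. Given $\balph=(\alpha_1,\alpha_2)\in\R^2$, put $\bn_\balph=(\alpha_1,\alpha_2,-1)$, let $V_\balph\subseteq\R^3$ be the plane through the origin orthogonal to $\bn_\balph$, and let $\pi_\balph$ be the orthogonal projection onto it. The cut-and-project set with window $W\subseteq\R$ is
\[
Y_\balph(W)=\left\{\pi_\balph(z) : z\in\Z^3,~\langle z,\bn_\balph\rangle\in W\right\}.
\]

\begin{theorem}\label{thm.Main}
Suppose that $1,\alpha_1,$ and $\alpha_2$ are linearly independent over $\Q$. Then there is a compact set $W\subseteq\R$, equal to the closure of its interior and with countable boundary, such that
\begin{itemize}
\item[(i)] $\langle z,\bn_\balph\rangle\notin\partial W$ for all $z\in\Z^3$, and
\item[(ii)] $Y_\balph(W)$ is a Delone set in $V_\balph$, and no lattice in $V_\balph$ is BL equivalent to it.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{Hayn2026a}, and it is somewhat stronger: there $\alpha_2$ is constructed together with the window, while here the plane may be given in advance.

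The plan of the proof is taken from \cite{Hayn2026a}. We pass to a subset of $\Z^2$, and we exclude one BL constant $L$ at a time, using pieces of the window which lie in shorter and shorter intervals converging to a point. The simplification is in the two ingredients which this plan requires.

The first is a finite obstruction to $L$-BL bijections (Proposition \ref{prop.Finite}). Its mechanism is that of Burago and Kleiner \cite[Section 3]{BuraKlei1998}: along a thin strip of squares of alternating density, a map must stretch some short pair of points more than it stretches the strip. Finite forms of their argument appear in \cite{CortNava2016}, where the proof is combinatorial and is the closest to ours, and in \cite[Proposition 7]{Hayn2026a}. Both control the map at every point of a grid in some square, and then study the region enclosed by the image of the boundary of that square. We need control only on average, which comes from expanding one square, and we compare point counts by summing one Lipschitz test function. No plane topology or passage to a limiting map is involved, and the nested configuration of rectangles is replaced by a formula. The devices we use are standard in other contexts. Looking for scales at which the maximal stretch hardly changes is familiar from quantitative differentiation (cf. \cite{BateEtal1999}), and the test function argument is the easy half of Kantorovich--Rubinstein duality.

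The second ingredient is a way of making the obstruction appear in a cut-and-project set. In \cite{Hayn2026a} it is approximated by families of strips, which is the reason for the special choice of $\alpha_2$, and the interference between different values of $L$ must then be estimated. We use instead the fact that distinct lattice points have distinct internal coordinates. Within a bounded region, points can therefore be added to the set one by one, by adding tiny intervals to the window (compare the remark on merely bounded windows accompanying \cite[Problem 2.8.2]{AdicEtal2016}). This produces the required counts exactly, and later steps do not alter them. The procedure is analogous to the filling of holes in a Toeplitz sequence, for whose relation to windows see \cite{BaakJageLenz2016}.

Section \ref{sec.Reduction} contains the passage to $\Z^2$, Section \ref{sec.Pattern} the finite obstruction, and Section \ref{sec.Window} the construction of the window.

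\medskip
\noindent\textbf{Notation:} We use $|\cdot|$ both for the Euclidean norm of a vector and for the Lebesgue measure of a subset of $\R$, $\#$ for cardinality, and $\{x\}=x-\lfloor x\rfloor$ for the fractional part of $x\in\R$. A bijection is \textit{$L$-BL} if it and its inverse are $L$-Lipschitz. A subset of a plane is a \textit{Delone set} if the distances between its distinct points are bounded away from $0$, and every point of the plane is within a fixed distance of it. Throughout, $e=(1,0)$.

\medskip
\noindent\textbf{Disclosure of AI use:} The proofs and the text of this paper were produced by an AI system.

\section{Passing to a subset of $\Z^2$}\label{sec.Reduction}

Fix $\balph$ as in Theorem \ref{thm.Main}. For $k\in\Z^2$ and $W\subseteq(0,1)$ write
\[
t_k=\{\langle\balph,k\rangle\}\qquad\text{and}\qquad\Lambda(W)=\{k\in\Z^2:t_k\in W\},
\]
and let $T$ be the countable set of all of the numbers $t_k$. By the hypothesis on $\balph$, these numbers are pairwise distinct. As in \cite{Hayn2016} and \cite[Section 2]{Hayn2026a}, we work with $\Lambda(W)$ in place of $Y_\balph(W)$.

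\begin{theorem}\label{thm.Plane}
There is a compact set $W\subseteq(0,1)$, equal to the closure of its interior and with countable boundary, such that
\begin{itemize}
\item[(i)] $\partial W\cap T=\emptyset$, and
\item[(ii)] $\Lambda(W)$ is a non-rectifiable Delone set in $\R^2$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.Main}, assuming Theorem \ref{thm.Plane}]
Let $e_3=(0,0,1)$, and define a linear isomorphism $\iota:\R^2\to V_\balph$ by $\iota(x)=(x_1,x_2,\langle\balph,x\rangle)$, so that $|x|\le|\iota(x)|\le|\bn_\balph||x|$. The points $z\in\Z^3$ with $\langle z,\bn_\balph\rangle\in[0,1)$ are exactly the points $z_k=\iota(k)-t_ke_3$, $k\in\Z^2$, and $\langle z_k,\bn_\balph\rangle=t_k$. Since $\partial W\subseteq(0,1)\setminus T$, this gives part (i). It also shows that $Y_\balph(W)$ is the image of $\Lambda(W)$ under the map
\[
\Phi(k)=\pi_\balph(z_k)=\iota(k)-t_k\pi_\balph(e_3).
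\]
The number $\kappa=|\pi_\balph(e_3)|$ is less than $1$, because $e_3\notin V_\balph$. For distinct $k,k'\in\Z^2$ we have $|t_k-t_{k'}|\le 1\le|k-k'|$, and hence
\[
(1-\kappa)|k-k'|\le|\Phi(k)-\Phi(k')|\le(|\bn_\balph|+1)|k-k'|.
\]
Together with $|\Phi(k)-\iota(k)|\le 1$, this shows that $Y_\balph(W)$ is a Delone set in $V_\balph$ which is BL equivalent to $\Lambda(W)$. Every lattice in $V_\balph$ is BL equivalent to $\Z^2$, so part (ii) follows.
\end{proof}

\section{A pattern of digits}\label{sec.Pattern}

Let $N\ge 2$ be an even integer. The \textit{level} $\ell(y)$ of an integer $y\ge 0$ is the least $j\ge 0$ for which the coefficient of $N^j$ in the base $N$ expansion of $y$ is zero. On the square $\Omega_N=\{0,\ldots,N^{N+3}-1\}^2$ we define
\[
\chi_N(x,y)=\begin{cases}1&\text{if }\lfloor x/N^{\ell(y)}\rfloor\text{ is even},\\ 0&\text{otherwise}.\end{cases}
\]
Thus, along a row of level $j$, the values $1$ and $0$ alternate in runs of length $N^j$. In the next proposition one should think of $g$ as a BL bijection from $\Z^2$ to a Delone set, followed by the map which records the cell of a grid in which each point lies. The fibers of $g$ then count the points in the cells.

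\begin{proposition}\label{prop.Finite}
Let $A\ge 1$, let $m\ge 1$ be an integer, and let $N\ge 10^8m^2A^4$ be an even integer. Then no map $g:\Z^2\to\Z^2$ satisfies both
\begin{equation}\label{eqn.Coarse}
A^{-1}|u-u'|-1\le|g(u)-g(u')|\le A|u-u'|\quad\text{for all }u,u'\in\Z^2
\end{equation}
and
\begin{equation}\label{eqn.Fibers}
\#g^{-1}(q)=m+\chi_N(q)\quad\text{for all }q\in\Omega_N.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $g$ is such a map, and write $\Omega=\Omega_N$ and $\chi=\chi_N$. For each $q\in\Omega$ choose a point $f(q)\in g^{-1}(q)$. Distinct points of $\Omega$ are at least $1$ apart, so the first inequality in \eqref{eqn.Coarse} shows that $f$ is $2A$-Lipschitz.

\smallskip
\noindent\emph{Step 1: two adjacent squares on which $f$ nearly differs by a translation.} For $1\le j\le N+2$ put
\[
D_j(q)=\frac{f(q+N^je)-f(q)}{N^j}\qquad\text{and}\qquad K_j=\max_q|D_j(q)|\le 2A,
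\]
where $q$ ranges over the points with $q,q+N^je\in\Omega$. The sum $\sum_{j=1}^N(K_j^2-K_{j+2}^2)$ telescopes and is at most $8A^2$, so we may fix $1\le j\le N$ with
\begin{equation}\label{eqn.Scale}
K_j^2-K_{j+2}^2\le 8A^2/N.
\end{equation}
Let $r=N^j$, and choose $p$ so that the vector $v=D_{j+2}(p)$ has norm $K_{j+2}$. Round both coordinates of $p$ down to multiples of $Nr$ to obtain a point $p_0$, and consider the squares
\[
S_i=p_0+ire+\{0,\ldots,r-1\}^2,\qquad 0\le i\le N^2.
\]
They are contained in $\Omega$, since their lower left corners lie in $\Omega\cap r\Z^2$ and $r$ divides $N^{N+3}$. For $q\in S_0$ we have $|q-p|\le 2Nr$, and so
\[
\bigg|\frac{1}{N^2}\sum_{i=0}^{N^2-1}D_j(q+ire)-v\bigg|=|D_{j+2}(q)-D_{j+2}(p)|\le\frac{4A|q-p|}{N^2r}\le\frac{8A}{N}.
\]
Averaging over $q\in S_0$, we see that the mean $\bar v$ of $D_j$ on the strip $R=S_0\cup\cdots\cup S_{N^2-1}$ satisfies $|\bar v-v|\le 8A/N$. By \eqref{eqn.Scale} and $|v|\le 2A$, it follows that
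\[
\frac{1}{\#R}\sum_{q\in R}|D_j(q)-v|^2\le K_j^2-|v|^2-2\langle v,\bar v-v\rangle\le\frac{40A^2}{N}.
\]
The squares with even index make up half of $R$, so on one of them, which we call $S$, the mean of $|D_j-v|^2$ is at most $80A^2/N$. By the Cauchy--Schwarz inequality, the mean of $|D_j-v|$ on $S$ is at most $9A/\sqrt N$. Choose $w\in\Z^2$ with $|w-rv|\le 1$. Since $r/\sqrt N\ge 1$, we obtain
\begin{equation}\label{eqn.Translate}
\sum_{q\in S}|f(q+re)-f(q)-w|\le\frac{10Ar^3}{\sqrt N}.
\end{equation}
Note that $S$ and $S+re$ lie in $\Omega$, and that the lower left corner of $S$ lies in $2r\Z\times Nr\Z$.

For $q\in\Z^2$ let $\phi(q)$ be the distance from $q$ to $\Z^2\setminus S$. This function is nonnegative and $1$-Lipschitz, and it vanishes outside $S$. We will give incompatible bounds for
\[
\Delta=\sum_{q\in S}\big(\chi(q)-\chi(q+re)\big)\phi(q).
\]

\smallskip
\noindent\emph{Step 2: an upper bound.} Let $X=g^{-1}(S)$. By \eqref{eqn.Fibers}, and because $u\mapsto u+w$ is a bijection of $\Z^2$,
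\begin{align*}
\sum_{u\in X}\phi(g(u))&=\sum_{q\in S}\big(m+\chi(q)\big)\phi(q),\\
\sum_{u\in X}\phi(g(u+w)-re)&\le\sum_{u\in\Z^2}\phi(g(u)-re)=\sum_{q\in S}\big(m+\chi(q+re)\big)\phi(q).
\end{align*}
Subtracting, and using the Lipschitz property of $\phi$, gives
\[
\Delta\le\sum_{u\in X}|g(u+w)-g(u)-re|.
\]
If $u\in X$ and $q=g(u)$, then $g(u)+re=g(f(q+re))$, and $|u-f(q)|\le A$ by the first inequality in \eqref{eqn.Coarse}. By the second, the term indexed by $u$ is at most
\[
A|u+w-f(q+re)|\le A^2+A|f(q+re)-f(q)-w|.
\]
Each $q\in S$ arises from at most $2m$ points $u$, so \eqref{eqn.Translate} yields
\begin{equation}\label{eqn.Upper}
\Delta\le 2m\left(A^2r^2+\frac{10A^2r^3}{\sqrt N}\right)\le\frac{22mA^2r^3}{\sqrt N}.
\end{equation}

\smallskip
\noindent\emph{Step 3: a lower bound.} As $y$ runs over the heights of the rows of $S$, its digit in position $j$ is zero, and its digits in positions $0,\ldots,j-1$ take every possible combination of values once. Hence all of these rows have level at most $j$, and the proportion with level exactly $j$ is
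\[
(1-1/N)^j\ge(1-1/N)^N\ge 1/4.
\]
On a row of level $i<j$ the period $2N^i$ of $\chi$ divides $r$, so $\chi(q)=\chi(q+re)$. On a row of level $j$ we have $\chi(q)=1$ and $\chi(q+re)=0$ for $q\in S$, since the first coordinate of the corner of $S$ is a multiple of $2r$. Thus $\Delta$ is the sum of $\phi$ over a set of at least $r^2/4$ points of $S$. At most $4r\cdot r/32=r^2/8$ points of $S$ have $\phi(q)\le r/32$, and therefore
\[
\Delta\ge\frac{r^2}{8}\cdot\frac{r}{32}=\frac{r^3}{256}.
\]
Comparing with \eqref{eqn.Upper} gives $\sqrt N\le 5632\,mA^2$, contrary to the hypothesis on $N$.
\end{proof}

\section{Building the window: proof of Theorem \ref{thm.Plane}}\label{sec.Window}

We use Weyl's equidistribution theorem in the following form.

\begin{theorem*}[Weyl]
If $\theta$ is irrational and $U\subseteq[0,1)$ is a finite union of intervals, then
\[
\frac1s\,\#\big\{i\in\Z:0\le i<s,~\{\zeta+i\theta\}\in U\big\}\to|U|\quad\text{as}\quad s\to\infty,
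\]
uniformly in $\zeta\in\R$.
\end{theorem*}

The uniformity holds because the discrepancy of the sequence $(i\theta)$ tends to $0$, and a change of $\zeta$ only rotates $U$ modulo $1$ (see \cite[Chapter 1, Example 2.1, and Chapter 2, Theorem 1.1]{KuipNied1974}).

For an integer $s\ge 1$ define $\beta_s:\Z^2\to\Z^2$ by $\beta_s(k)=(\lfloor k_1/s\rfloor,k_2)$. This map satisfies
\begin{equation}\label{eqn.BlockMap}
s^{-1}|k-k'|-1\le|\beta_s(k)-\beta_s(k')|\le|k-k'|.
\end{equation}
Its fibers $B_s(q)=\beta_s^{-1}(q)$, which we call \textit{blocks}, each consist of $s$ consecutive points of a row. For any finite union of intervals $U\subseteq(0,1)$, Weyl's theorem with $\theta=\alpha_1$ gives
\begin{equation}\label{eqn.Weyl}
\#\big(\Lambda(U)\cap B_s(q)\big)=s|U|+o(s)\quad\text{as }s\to\infty,\text{ uniformly in }q\in\Z^2.
\end{equation}

A \textit{good interval} is a closed interval of positive length, contained in $(0,1)$, with neither endpoint in $T$. A pair $(U,I)$ is \textit{admissible} if $U$ is a nonempty finite union of good intervals and $I$ is a good interval disjoint from $U$. Here $U$ is the part of the window which has already been chosen, and $I$ is the space reserved for all later additions.

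\begin{lemma}\label{lem.Step}
Let $(U,I)$ be admissible and let $L\ge 1$. Then there is an admissible pair $(U',I')$ such that
\begin{itemize}
\item[(i)] $U\subseteq U'\subseteq U\cup I$, the intervals $I'$ and $I$ have the same left endpoint, and $|I'|\le|I|/2$, and
\item[(ii)] if $U'\subseteq W\subseteq U'\cup I'$, then there is no $L$-BL bijection from $\Z^2$ to $\Lambda(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqn.Weyl} we may fix $s$ so large that the integer $m=\lceil s(|U|+|I|/2)\rceil$ satisfies
\[
\#\big(\Lambda(U)\cap B_s(q)\big)\le m<\#\big(\Lambda(U\cup I)\cap B_s(q)\big)\quad\text{for all }q\in\Z^2.
\]
Put $A=Ls$, fix an even integer $N\ge 10^8m^2A^4$, and let $P$ be the finite set $\beta_s^{-1}(\Omega_N)$. The inequalities above allow us to select, block by block, a set $F\subseteq P\cap\Lambda(I)$ for which
\begin{equation}\label{eqn.Exact}
\#\big((\Lambda(U)\cup F)\cap B_s(q)\big)=m+\chi_N(q)\quad\text{for all }q\in\Omega_N.
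\end{equation}
For $k\in F$ the number $t_k$ lies in the interior of $I$. Choose a good interval $J_k$ in the interior of $I$ which contains $t_k$, but contains none of the finitely many numbers $t_{k'}$ with $k'\in P\setminus\{k\}$, and let
\[
U'=U\cup\bigcup_{k\in F}J_k.
\]
The left endpoint of $I$ does not belong to the compact set $U'\cup\{t_k:k\in P\}$. It is therefore the left endpoint of a good interval $I'$, of length at most $|I|/2$, which is disjoint from this set. The pair $(U',I')$ is admissible and satisfies (i).

Now let $U'\subseteq W\subseteq U'\cup I'$. By the choice of the intervals $J_k$ and $I'$, the sets $\Lambda(W)$ and $\Lambda(U)\cup F$ have the same intersection with $P$. If $h:\Z^2\to\Lambda(W)$ were an $L$-BL bijection, then $g=\beta_s\circ h$ would satisfy \eqref{eqn.Coarse}, by \eqref{eqn.BlockMap}, and \eqref{eqn.Fibers}, by \eqref{eqn.Exact}. Proposition \ref{prop.Finite} rules this out, which proves (ii).
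\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Plane}]
Start with any admissible pair $(U_0,I_0)$, and let $\xi\notin T$ be the left endpoint of $I_0$. For $L=1,2,\ldots$, apply Lemma \ref{lem.Step} to $(U_{L-1},I_{L-1})$ and $L$ to obtain $(U_L,I_L)$, and let $W$ be the closure of $\bigcup_LU_L$. The sets $U_L$ increase, and the compact sets $U_L\cup I_L$ decrease, so
\begin{equation}\label{eqn.Sandwich}
U_L\subseteq W\subseteq U_L\cup I_L\quad\text{for all }L\ge 0.
\end{equation}
In particular $W$ is a compact subset of $(0,1)$. It is the closure of its interior, since each $U_L$ is. By \eqref{eqn.Sandwich}, the sets $W$ and $U_L$ agree on the open set $\R\setminus I_L$, and the intervals $I_L$ shrink to the point $\xi$. Hence
\[
\partial W\subseteq\{\xi\}\cup\bigcup_{L\ge 0}\partial U_L.
\]
The set on the right is countable and disjoint from $T$, which proves part (i).

By \eqref{eqn.Weyl}, when $s$ is large $\Lambda(U_0)$ meets every block $B_s(q)$. Since $\Lambda(U_0)\subseteq\Lambda(W)\subseteq\Z^2$, the set $\Lambda(W)$ is a Delone set. Finally, \eqref{eqn.Sandwich} and Lemma \ref{lem.Step}(ii) exclude an $L$-BL bijection from $\Z^2$ to $\Lambda(W)$ for every integer $L\ge 1$. This proves part (ii), and with it Theorem \ref{thm.Main}.
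\end{proof}

We remark that the initial pair was arbitrary. Thus any nonempty finite union of good intervals can be turned into a window as in Theorem \ref{thm.Main} by adding a set of arbitrarily small diameter, in such a way that the boundary accumulates only at the point $\xi$. The boundary cannot be made finite, since by \cite{Hayn2026b} windows which are finite unions of intervals give rectifiable sets.

\end{document}
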